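# The Complexity of Exact and Proper Equilibria in Potential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A potential game has an equilibrium for two separate reasons: Brouwer's theorem, and the existence of a local maximum of the potential. Accordingly, Zhang, Anagnostides, Fragkia, Balcan and Sandholm (2026) place normal-form proper equilibria of extensive-form potential games in both $\mathsf{FIXP}_a$ and $\mathsf{PLS}$. No lower bound beyond $\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$ was known, and closing this gap was open even for Nash equilibria.

We close it. Computing an exact Nash equilibrium of a potential game is complete for $\mathsf{FIXP}\cap\mathsf{PLS}$. Computing a point near a Nash equilibrium, or near a normal-form proper equilibrium, is complete for $\mathsf{FIXP}_a\cap\mathsf{PLS}$. Hardness holds already for Bayesian games with three players and identical payoffs.

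The proof builds, for the vector field of an arbitrary game, a function that increases along the field except at points that reveal a solution of a given local search problem. The same method shows that two-team zero-sum games are $\mathsf{FIXP}_a$-complete, already with two players per team.

## 1 Introduction

The complexity of Nash equilibrium changes between two players and three. With two players, equilibria can be taken rational and the problem is $\mathsf{PPAD}$-complete. With three, they may be irrational, and a profile in which nobody can gain much may be far from every equilibrium. Etessami and Yannakakis (2010) showed that the exact problem is then $\mathsf{FIXP}$-complete, and that finding a point near an exact equilibrium is $\mathsf{FIXP}_a$-complete. The distinction matters most for refinements such as the proper equilibrium of Myerson (1978). These are defined as limits, so the natural computational goal is to get near one.

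For potential games, only the first half of this picture is understood. Finding a profile in which no player gains more than $\epsilon$ is complete for $\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$ (Babichenko and Rubinstein, 2021; Fearnley et al., 2023). Zhang et al. (2026) proved that normal-form proper equilibria of extensive-form potential games lie in $\mathsf{CLS}$ in the polymatrix case, and in both $\mathsf{FIXP}_a$ and $\mathsf{PLS}$ in general. It was not known whether the general case is any harder than $\mathsf{CLS}$-hardness indicates. Anagnostides et al. (2025, Question 6.1) ask whether exact Nash equilibria of potential games are complete for $\mathsf{FIXP}\cap\mathsf{PLS}$, and whether their strong approximation is complete for $\mathsf{FIXP}_a\cap\mathsf{PLS}$.

### 1.1 Our results

We answer both questions affirmatively.

**Theorem 1.1** (Main result, informal; formal version in Theorem 6.1 and Corollary 6.2). *Computing an exact Nash equilibrium of a potential game is $\mathsf{FIXP}\cap\mathsf{PLS}$-complete. Computing a point near a Nash or normal-form proper equilibrium is $\mathsf{FIXP}_a\cap\mathsf{PLS}$-complete. Hardness holds for three-player identical-interest Bayesian games.*

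The upper bounds of Zhang et al. are therefore tight. Three players are necessary unless $\mathsf{FIXP}_a\cap\mathsf{PLS}=\mathsf{CLS}$, since two-player games are polymatrix.

**Two-team zero-sum games.** When the game contains opponents, our construction does not need the local search instance.

**Theorem 1.2** (Informal; formal version in Theorem 6.3). *Computing a point near a Nash or normal-form proper equilibrium of a two-team zero-sum Bayesian game is $\mathsf{FIXP}_a$-complete, even with two players per team.*

**The discretization barrier.** The proofs of $\mathsf{CLS}$-hardness start from discrete paths, typically drawn on a grid with exponentially many cells. Getting near an exact fixed point can require doubly exponential resolution, and no grid captures an exact one. There is a second obstacle: a multilinear payoff has no squared-error terms with which to hold a real variable at a prescribed value. One idea removes both obstacles.

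**Special case: a circle.** No function increases all the way around a circle. Suppose, however, that auxiliary agents $w$ have two payoff functions $\Lambda_0\le\Lambda$ with the following properties. At its equilibria, $\Lambda_0$ is positive. At every equilibrium that does not reveal a solution of a given $\mathsf{PLS}$ instance, $\Lambda$ is negative.

Let the position $u$ on the circle deform the payoff in three phases:

1. scale $\Lambda_0$ up from zero;
2. interpolate from $\Lambda_0$ to $\Lambda$;
3. scale $\Lambda$ down to zero.

If $w$ is in equilibrium and reveals nothing, the derivative in $u$ is nonnegative in every phase. Yet the payoff returns to where it started. Local search thus supplies a staircase that appears to climb forever.

Three further steps lead to Theorem 1.1.

1. We realize $\Lambda_0$ and $\Lambda$ as bipartite polymatrix games (Section 3).
2. We use a staircase to make an agent behave as a *minimizer* of the common payoff. Such agents act as exact Lagrange multipliers, so the game can evaluate and differentiate arithmetic circuits without error (Section 4).
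3. We follow a generic height function along the vector field, and place a staircase wherever the height turns around. The direction of the staircase is read off the next derivative, whose sign changes need staircases of their own. In dimension $n$, genericity stops this regress at derivative $n+1$ (Section 5).

### 1.2 Related work

The closest results are the $\mathsf{CLS}$-hardness theorems. Fearnley et al. (2023) proved $\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$. Babichenko and Rubinstein (2021) proved hardness for identical-interest games with five-way interactions, and Anagnostides, Panageas and Yan (2026) for network coordination games. Anagnostides et al. (2025) showed that doubly exponential precision can be necessary to get near an equilibrium of a potential game, which suggested that $\mathsf{CLS}$ is not the whole story.

For min-max optimization with product constraints, $\mathsf{PPAD}$-hardness is due to Bernasconi and Castiglioni (2026). For two-team zero-sum games it is due to Anagnostides, Panageas, Sandholm and Yan (2026). We are not aware of an earlier $\mathsf{FIXP}_a$-hardness result for these games.

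Several ingredients have precedents.

- Fearnley et al. (2023) hide unwanted stationary points inside a local search instance. Hollender and Zampetakis (2023) build a periodic function whose stationary points are $\mathsf{PLS}$-hard to find. Our staircases are in that spirit.
- Copies of a circuit that take turns under a controller go back to Krentel (1990) and Schäffer and Yannakakis (1991).
- Fearnley et al. (2024) use decreasing gate weights to simulate backpropagation approximately. Our simulation is exact.
- Generic points produced by repeated squaring appear in Koiran (1999), and effective Łojasiewicz inequalities in Solernó (1991).

## 2 Preliminaries

### 2.1 Games

We call the participants of a many-player game *agents*, and reserve *player* for Bayesian and extensive-form games. A mixed profile lies in a product of simplices. An agent with two actions is identified with a variable in $[0,1]$ or $[-1,1]$.

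A profile is *stationary* for a $C^1$ function $f$ if each agent's strategy maximizes the linearization of $f$ in that agent's strategy. For multilinear $f$, these are the Nash equilibria of the identical-interest game with payoff $f$. In Section 6.2, some agents minimize instead.

A payoff $\Phi$ is *$k$-colored* if the agents are partitioned into $k$ colors and $\Phi$ is an explicit sum of multilinear terms, each involving at most one agent of each color.

For constant $k$, such a payoff defines a $k$-player Bayesian game of polynomial size. Chance draws one agent of each color, independently and uniformly. Each player learns its own agent and chooses that agent's action. The payoff is the sum of the terms whose agents were all drawn, each divided by the probability of that event. The expected payoff is $\Phi$. With the other colors fixed, $\Phi$ is a sum of separate affine functions of the agents of one color. Hence the Nash equilibria of the Bayesian game are exactly the stationary points of $\Phi$.

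### 2.2 Representation and computational considerations

A *$\delta$-near* equilibrium is a point within distance $\delta$ of an exact one, where $\delta$ is given in binary. We use two standard complete problems.

- For three-player normal-form games, finding an exact Nash equilibrium is $\mathsf{FIXP}$-complete and finding a $\delta$-near one is $\mathsf{FIXP}_a$-complete (Etessami and Yannakakis, 2010).
- LocalOpt is $\mathsf{PLS}$-complete (Johnson et al., 1988). The input consists of Boolean circuits $\mathrm{succ}$ and $\mathrm{val}$, the latter with nonnegative integer output. The goal is a *local optimum*, a string $u$ with $\mathrm{val}(\mathrm{succ}(u))\le \mathrm{val}(u)$.

As in Zhang et al. (2026), membership in a class means reducibility to its complete problem. Solutions need not be efficiently verifiable.

Write $u_+=\max(u,0)$ and $\varphi(u)=u_+^2$. A *smooth circuit* has gates $+,-,\times,\varphi$ and rational constants, so it computes a $C^1$ function. Repeated squaring gives it powers with exponent $2^{\mathrm{poly}}$.

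Call a set *succinct* if it is defined by a first-order formula over the reals of polynomial size, with $O(1)$ quantifier blocks and quadratic integer polynomials. The graph of a polynomial-size smooth circuit is succinct: use one variable per gate.

**Fact 2.1.** *A succinct set with empty interior lies in the zero set of a nonzero integer polynomial with degree at most $Q$ and coefficients of absolute value at most $2^Q$. Here $Q=2^{\mathrm{poly}}$ can be computed from the size of the formula.*

This follows from quantifier elimination (Basu, Pollack and Roy, 2006, Theorem 14.16). It produces $2^{\mathrm{poly}}$ polynomials of degree and bit size $2^{\mathrm{poly}}$, and we take the product of the nonzero ones.

**Lemma 2.2.** *Let $f_1,f_2\ge0$ be continuous functions on $[0,1]^n$ with succinct graphs. Suppose that $f_1\le 1/2$ and that $f_2(x)=0$ implies $f_1(x)=0$. Then $f_2\ge f_1^{E_0}$ for a computable $E_0=2^{\mathrm{poly}}$.*

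*Proof.* For $0<t\le\max f_1$, let $m(t)=\min\{f_2(x):f_1(x)\ge t\}>0$. The graph of $m$ is succinct and has empty interior, so $p(t,m(t))=0$ for a polynomial $p$ as in Fact 2.1. After dividing by a power of the second variable, we may assume $p(\cdot,0)\ne0$.

For $t\le2^{-Q-2}$, the lowest term of $p(t,0)$ dominates. If $m(t)\le1$, then
$$t^Q/2\le|p(t,0)|=|p(t,m(t))-p(t,0)|\le(Q+1)^22^Q\,m(t).$$
In either case $m(t)\ge t^{Q+3}$. Apply this with $t=f_1(x)^{Q+2}$. ∎

## 3 A gap from local search

**Definition 3.1.** A *gap pair* consists of two functions $\Lambda_0,\Lambda$ on a product of simplices $W$, together with a set of *revealing* profiles, such that:

- **(G1)** $\Lambda_0\le\Lambda$ on $W$;
- **(G2)** $\Lambda_0\ge1$ at every stationary point of $\Lambda_0$;
- **(G3)** $\Lambda\le-1$ at every stationary point of $\Lambda$ that is not revealing.

Both functions are given by smooth circuits. So is the constant $1/B$, for some bound $B\ge1$ on $|\Lambda_0|$ and $|\Lambda|$.

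**Lemma 3.2.** *From an instance of LocalOpt one can construct in polynomial time a gap pair in which both functions are 2-colored, each agent has at most five actions, and $B$ has polynomial bit length. In a revealing profile, one of three designated lists of agents plays the bits of a local optimum with probability one.*

*Proof.* **Construction.** Combine $\mathrm{succ}$ and $\mathrm{val}$ into one circuit of fan-in at most two. Number its wires $1,\dots,L-1$ in topological order, and add a dummy wire $L$. The *letters* of a wire are as follows.

- For an input wire, a letter is a value for that wire.
- For a gate, a letter is an assignment to the gate and its operands that is consistent with the gate.
- For the dummy wire, the only letter is the empty assignment.

There are three *registers*, indexed by $i\in\mathbb Z_3$. Register $i$ has agents $(i,1),\dots,(i,2L)$, colored by the parity of their position. The *twins* $(i,2j-1)$ and $(i,2j)$ each play either *off* or a letter of wire $j$. An agent playing a letter is *on*. There are also two *controllers*, one of each color, with action set $\mathbb Z_3$.

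Actions of two agents of opposite colors *conflict* in the following cases.

1. They are letters in the same register that disagree on a wire.
2. They are letters in registers $i$ and $i+1$ that give different values to a bit of $\mathrm{succ}$ in register $i$ and the corresponding input bit in register $i+1$.
3. One is a letter of $(i,p)$, and the other is *off* at $(i,p-1)$.
4. One is a controller's action $i$, and the other is *off* at the last agent of the opposite color in register $i$.

A controller playing $i$ generates a reward that depends only on agents of the opposite color. The reward is the number they display on the wires of $\mathrm{val}$ in register $i$, with *off* read as $0$. To this we add $\frac1{4L}$ for each of them that is on in register $i+1$, and subtract $\frac1{4L}$ for each that is on in register $i-1$.

Let $R$ be the total reward and $R_0$ a bound on $|R|$. Set
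$$\Lambda=1+R-16(R_0+1)\cdot(\text{number of conflicts}),$$
extended multilinearly. Call a profile revealing if the input agents of some register play the bits of a local optimum with probability one.

Let $w^0$ be the pure profile in which register $0$ evaluates the circuit on the all-zero input, the other registers are off, and both controllers play $0$. Then $\Lambda(w^0)\ge1$. With $B_0$ a bound on $|\Lambda|$, put
$$\Lambda_0(w)=1-2B_0\sum_{\text{agents }q}\Pr_w[\,q\text{ deviates from }w^0\,].$$
A union bound gives (G1). The only stationary point of $\Lambda_0$ is $w^0$, which gives (G2).

**Proof of (G3).** Suppose that $w$ is stationary for $\Lambda$, is not revealing, and has $\Lambda(w)>-1$. The expected number of conflicts is then less than $(R_0+2)/(16R_0+16)$. Actions in an agent's support have equal payoffs, so their expected numbers of conflicts differ by at most $2R_0/(16R_0+16)$. Hence:

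$(*)$ *If an action has positive probability, then each other agent conflicts with it with probability less than $1/4$.*

In particular, if $(i,p)$ is on with positive probability, then $(i,p-1)$ is on with probability above $3/4$, and all earlier agents of the register are surely on.

Let $I$ be the set of registers that some controller plays with positive probability. For $i\in I$, the first $2L-2$ agents of register $i$ are surely on. Distinct letters of twins conflict, so by $(*)$ each of these pairs of twins surely plays one common letter. Register $i$ therefore surely displays the evaluation of the circuit on some input $u_i$.

If $i,i+1\in I$, then $u_{i+1}=\mathrm{succ}(u_i)$. No $u_i$ is a local optimum, so $I\neq\mathbb Z_3$. Choose $i\in I$ with $i-1\notin I$. We claim that every agent of register $i+1$ surely plays its correct letter for the input $\mathrm{succ}(u_i)$.

*Case $I=\{i,i+1\}$.* Only the two dummy agents remain, and we treat them in order. Being on creates no conflict. It earns $\frac1{4L}$ when the opposite controller plays $i$, and avoids a conflict when that controller plays $i+1$. So both agents are surely on.

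*Case $I=\{i\}$.* Register $i-1$ is surely off. Otherwise, its last agent that is on with positive probability would gain by switching off.

Next, no incorrect letter is played in register $i+1$. Consider the first agent that plays one. At an input wire, the letter conflicts with a sure letter of register $i$. At a gate, it is wrong on an operand, so it conflicts with a correct letter that an earlier agent plays with probability above $3/4$. Both contradict $(*)$.

Finally, suppose that the agents before $(i+1,p)$ are surely on. Then the correct letter of $(i+1,p)$ conflicts with nothing that is played, and it earns $\frac1{4L}$. So that agent is surely on as well, and the claim follows by induction.

A controller that plays $i$ with positive probability can now switch to $i+1$ without conflict. It gains at least $\mathrm{val}(\mathrm{succ}(u_i))-\mathrm{val}(u_i)-\frac12>0$, a contradiction. ∎

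## 4 Exact arithmetic in identical-interest games

Throughout this section we use the gap pair of Lemma 3.2. With $\lambda=1/(8B)$ and indices modulo $4$, define
$$F_1=\lambda\Lambda_0+\tfrac12,\qquad F_2=\Lambda_0,\qquad F_3=\Lambda+\tfrac12,\qquad F_4=\lambda\Lambda .$$

**Lemma 4.1.** *If $w$ is stationary for a convex combination of $F_j$ and $F_{j+1}$ and is not revealing, then $F_{j+1}(w)-F_j(w)\ge\frac14$.*

*Proof.* For $j=1$, the profile is stationary for $\Lambda_0$, and (G2) gives a difference of at least $1-\lambda-\frac12$. For $j=3$, it is stationary for $\Lambda$, and (G3) gives the same bound. For $j=2$, use (G1). For $j=4$, the difference is at least $\frac12-2\lambda B=\frac14$. ∎

We use this cycle to reverse the incentives of an agent $y\in[-1,1]$. Its *gadget* consists of an agent $y'\in[-1,1]$, an agent $e$ with actions $0,\dots,4$, and a fresh copy $w$ of $W$. Put $(\ell_1,\ell_2,\ell_3,\ell_4)=(y,y',-y,-y')$ and $M=8(B+1)$. The payoff of the gadget is $\sum_{j=1}^4e_j\pi_j$, where $e_j$ is the probability of action $j$ and
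$$\pi_j=M(\ell_j-\tfrac12)+\tfrac1{10}\ell_{j+1}+F_j(w).$$
This payoff is 3-colored: give $y$ and $y'$ color 1, use colors 1 and 2 for $w$, and give $e$ color 3.

**Lemma 4.2.** *Add the gadget to a payoff $\Psi$ that does not depend on $y',e,w$ and satisfies $|\partial_y\Psi|<\frac1{10}$. At every stationary point where $w$ is not revealing,*
$$\partial_y\Psi>0\ \Rightarrow\ y\le-\tfrac38,\qquad\qquad \partial_y\Psi<0\ \Rightarrow\ y\ge\tfrac38 .$$

*Proof.* The last two summands of $\pi_j$ total at most $M/8$ in absolute value. If $e_j>0$ for some $j\ge1$, then $\pi_j\ge0$, and so $\ell_j\ge\frac38$. Consequently $j$ and $j+2$ are never both played.

Suppose that $e_0=0$. Then for some $j$ we have $e_j>0$ and $e_j+e_{j+1}=1$. The derivative of the total payoff in the direction of increasing $\ell_{j+1}$ is at least $Me_{j+1}+\frac1{10}e_j-|\partial_y\Psi|>0$. Hence $\ell_{j+1}=1$. By Lemma 4.1, $\pi_{j+1}-\pi_j\ge\frac14-\frac2{10}>0$, which contradicts $e_j>0$.

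So $e_0>0$. Then every $\pi_j\le0$, and therefore $|y|,|y'|\le\frac58$. The derivatives in $y'$ and $y$ must both vanish:
$$M(e_2-e_4)+\tfrac1{10}(e_1-e_3)=0,\qquad \partial_y\Psi+M(e_1-e_3)+\tfrac1{10}(e_4-e_2)=0 .$$
Thus $\partial_y\Psi$ is a positive multiple of $e_3-e_1$. If it is positive, then $e_3>0$ and $-y\ge\frac38$. The other case is symmetric. ∎

**Proposition 4.3.** *Let $g$ be a smooth circuit on a product of simplices with at most five actions each. Given $g$ and an instance of LocalOpt, one can construct in polynomial time a 3-colored payoff $\Phi$ whose agents include the inputs of $g$ and have at most five actions. At every stationary point of $\Phi$, either some gadget is revealing or the inputs are stationary for $g$.*

*Proof.* **Normalization.** Up to a positive constant factor, $g$ is computed by a circuit whose gates have the following forms:

- a constant in $[-\frac12,\frac12]$;
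- $bu+b'v$ with $|b|+|b'|\le\frac12$;
- $uv/2$, where $u$ and $v$ are two fresh linear gates used nowhere else;
- $\varphi(u)/2$.

To obtain this form, replace each value $v$ by $2^{-d}v$ for a suitable integer $d\le2^{\mathrm{poly}}$. Products and $\varphi$ only change $d$. Before an addition, equalize the two exponents using powers of $\frac12$ computed by repeated squaring. Each gate now maps operands in $[-1,1]$ into $[-\frac12,\frac12]$.

Just before each $\varphi$-gate with operand $u$, insert new inputs $\mu,\nu\in[0,1]$ and $O(1)$ gates of the first three forms. These end in gates $p$ and $q$ computing
$$c_0(2\mu u-\mu^2)\qquad\text{and}\qquad-c_0(u+\nu)^2,$$
for an absolute constant $c_0>0$.

**The game.** Number all gates $\gamma=1,\dots,s$ in topological order. Each gate gets two agents $z_\gamma,y_\gamma\in[-1,1]$. For a gate of the first three forms, let $t_\gamma$ be its operation applied to the agents of its operands. For a $\varphi$-gate, let $t_\gamma=z_p/(2c_0)$. Define
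$$\psi_\gamma=\begin{cases}y_\gamma(z_\gamma-t_\gamma)+(z_p+z_q)/c_0&\text{for a $\varphi$-gate},\\ y_\gamma(z_\gamma-t_\gamma)&\text{otherwise.}\end{cases}$$
Let $C\ge1$ be an absolute constant bounding the first partial derivatives of every $\psi_\gamma$. Put $\kappa=1/(20C)$ and
$$\Psi=\sum_{\gamma=1}^s\kappa^\gamma\psi_\gamma+\kappa^{s+1}z_{\mathrm{out}} .$$
Let $\Phi$ be $\Psi$ plus one gadget for each $y_\gamma$. Give the $y_\gamma$ color 1, the second operand of each product color 3, and all other inputs and gate agents color 2. Then $\Phi$ is 3-colored.

**Analysis.** Fix a stationary point at which no gadget is revealing. We have
$$\partial\Psi/\partial y_\gamma=\kappa^\gamma(z_\gamma-t_\gamma),\qquad |\partial\Psi/\partial z_\gamma-\kappa^\gamma y_\gamma|\le\kappa^\gamma/19,$$
and the first quantity is at most $\frac1{20}$ in absolute value.

Suppose $|t_\gamma|<1$. If $z_\gamma>t_\gamma$, then Lemma 4.2 gives $y_\gamma\le-\frac38$. The derivative in $z_\gamma$ is then negative, so $z_\gamma=-1<t_\gamma$, a contradiction. The case $z_\gamma<t_\gamma$ is symmetric. Hence
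$$z_\gamma=t_\gamma\quad\text{and}\quad\partial\Psi/\partial z_\gamma=0,\tag{1}$$
where the second equality holds because $z_\gamma$ is interior.

This applies to all gates of the first three forms. Substitute their operations for their variables in $\Psi$. Their terms $\psi_\gamma$ then vanish identically. By (1) and the chain rule, the derivatives in the inputs and in the remaining $z_\gamma$ are unchanged at our point.

After this substitution, the inputs $\mu,\nu$ of a $\varphi$-gate occur only in
$$\psi_\gamma=y_\gamma z_\gamma+\tfrac12(2-y_\gamma)(2\mu u-\mu^2)-(u+\nu)^2 .$$
This expression is strictly concave in $\mu$ and in $\nu$, so $\mu=u_+$ and $\nu=(-u)_+$. Therefore $t_\gamma=\varphi(u)/2$, and (1) holds for this gate too. Moreover,
$$\partial\psi_\gamma/\partial u=(2-y_\gamma)u_+-2u_+=-y_\gamma u_+ .$$
So replacing $\psi_\gamma$ by $y_\gamma(z_\gamma-\varphi(u)/2)$ changes no derivative in the original inputs or in the remaining $z_\gamma$.

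Now substitute the $\varphi$-gates as well. Only the output term remains. Thus the gradient of $\Phi$ in the original inputs is a positive multiple of $\nabla g$. ∎

## 5 Lyapunov functions from gap pairs

Let $a:\mathbb R^n\to\mathbb R^n$ be an explicit polynomial map of constant degree, with $|a_i|\le1$ on $X=[0,1]^n$. Say that $x\in X$ *solves* $a$ if, for every $i$, $a_i(x)>0$ implies $x_i=1$ and $a_i(x)<0$ implies $x_i=0$.

**Theorem 5.1.** *Given $a$ and a gap pair, one can construct in polynomial time a smooth circuit $g(x,w)$, where $x\in X$ and $w$ consists of $O(n^3)$ copies of $W$, with the following property. At every stationary point of $g$, either $x$ solves $a$ or some copy is revealing.*

The rest of this section proves the theorem.

### 5.1 A generic height function

Let $K=n+1$, and define the $C^{K+1}$ vector field
$$V_i(x)=(1-x_i)\,(a_i(x))_+^{K+2}-x_i\,(-a_i(x))_+^{K+2}.$$
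Its zeros in $X$ are exactly the solutions of $a$. On $X$ we have $-x_i\le V_i\le1-x_i$, that is, $x+V(x)\in X$.

Write $f^{(1)}=V\cdot\nabla f$ and $f^{(j+1)}=(f^{(j)})^{(1)}$. For a vector $c$ of coefficients, let
$$h(x)=\|V(x)\|_2^2\sum_{i=1}^n\sum_{k=0}^Kc_{ik}x_i^k .$$

The functions $h,h^{(1)},\dots,h^{(K)}$ have polynomial-size smooth circuits in $(x,c)$. Indeed, up to factorials they are the Taylor coefficients of $h$ along the trajectory of $V$ through $x$. We compute that trajectory modulo $t^{K+1}$ by $K$ rounds of Picard iteration. Expanding $(\cdot)_+^{K+2}$ to order $K$ requires only the values $u_+^m=\varphi(u)u^{m-2}$ for $m\ge2$.

**Lemma 5.2.** *One can construct circuits for constants $c_{ik}>0$, and an integer $E_0=2^{\mathrm{poly}}$, such that on $X$ we have $0\le h\le\frac12$, the function $h$ vanishes exactly where $V$ does, and*
$$\textstyle\sum_{j=1}^K(h^{(j)})^2\ge h^{E_0}.$$

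*Proof.* Fix $x$ with $V_i(x)\ne0$ for some $i$. Then $x_i$ is a local coordinate on the trajectory through $x$, so polynomials of degree at most $K$ in $x_i$ realize every Taylor polynomial of order $K$ along it. Multiplication by $\|V\|_2^2$ is invertible on these Taylor polynomials. Hence the linear map $c\mapsto(h^{(1)}(x),\dots,h^{(K)}(x))$ is onto $\mathbb R^K$.

Call $c$ *bad* if it lies in the kernel of this map for some $x\in X$ with $V(x)\ne0$. Each kernel has codimension $K>n$, so the bad set is semialgebraic of positive codimension. It is also succinct. Let $p$ and $Q$ be as in Fact 2.1, enlarging $Q$ to at least $n$.

Enumerate the coefficients as $c_1,c_2,\dots$, and set $c_l=\epsilon^{(Q+1)^{l-1}}$ with $\epsilon=2^{-Q-2}$. Distinct monomials of $p$ become distinct powers of $\epsilon$. The lowest power dominates, so $p(c)\ne0$ and $c$ is not bad.

Repeated squaring computes $c$, and $h\le 2n\epsilon\le\frac12$ on $X$. Lemma 2.2 gives the inequality. ∎

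Fix an integer $E\ge E_0$ with $2^E>K(4K)^{2K}$. Let $D\ge1+KE$ be an integer to be chosen in Section 5.3. On the open set where $h>0$, define the rescaled derivative
$$\dot f=h^{-E}\,V\cdot\nabla_xf,$$
and put
$$A_0=D\log h,\qquad A_{j+1}=\dot A_j\quad(0\le j<K).$$

**Lemma 5.3.** *At every $x\in X$ with $h(x)>0$, we have $\max_{1\le j\le K}|A_j|\ge4$.*

*Proof.* We have $\dot h=hA_1/D$. By induction, $h^{(j)}=h^{1+jE}p_j(A_1,\dots,A_j)$, where $p_0=1$ and
$$p_{j+1}=\frac{1+jE}{D}A_1p_j+\sum_{i\le j}\frac{\partial p_j}{\partial A_i}A_{i+1}.$$
Thus $p_j$ has degree at most $j$, and the absolute values of its coefficients sum to at most $j!$. If all $|A_j|<4$, then
$$\textstyle\sum_j(h^{(j)})^2\le K(4K)^{2K}h^{2E}<h^{E_0},$$
contradicting Lemma 5.2. ∎

### 5.2 Staircases

Define the step function
$$S(u)=\tfrac12\big(\varphi(u+1)-2\varphi(u)+\varphi(u-1)\big).$$
It equals $0$ for $u\le-1$ and $1$ for $u\ge1$, and $S'(u)=(1-|u|)_+$.

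We first compress the range of the gap pair. Let $\theta(v)=2S(v)-1+v/B$, and put
$$P_0=\theta(\Lambda_0)-1,\qquad P_1=\theta(\Lambda)+1 .$$
Since $\theta'>0$, the stationary points are unchanged. We have $|P_0|,|P_1|\le3$ and $P_1-P_0\ge2$. Furthermore, $P_0\ge0$ at its stationary points, and $P_1\le0$ at its stationary points that are not revealing.

A single *stair* is the function
$$b(u,w)=\big(S(u+2)-S(u)\big)P_0(w)+\big(S(u)-S(u-2)\big)P_1(w).$$
It vanishes for $|u|\ge3$, and $|b|\le3$ everywhere. If $w$ is stationary for $b(u,\cdot)$ and is not revealing, then
$$\partial_ub\ge2S'(u).\tag{2}$$
To see this, consider the three phases.

- For $-3<u<-1$, the stair is a positive multiple of $P_0$, and $\partial_ub=S'(u+2)P_0\ge0$.
- For $|u|\le1$, we have $\partial_ub=S'(u)(P_1-P_0)\ge2S'(u)$.
- For $1<u<3$, the stair is a positive multiple of $P_1$, and $\partial_ub=-S'(u-2)P_1\ge0$.

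Let $N=288K^2$ and $\alpha=18/N=1/(16K^2)$. A *staircase* uses a separate copy $w_i$ of $W$ for each stair:
$$k(u)=\frac1N\sum_{i=-N}^Nb(Nu-i,w_i).$$
At most six summands are nonzero. Hence $|k|\le\alpha$, and $k$ vanishes for $|u|\ge2$.

The translates of $S'$ by integers sum to one. So if all the $w_i$ are stationary for $k(u)$ and none is revealing, (2) gives
$$\partial_uk\ge0\ \text{ always},\qquad\partial_uk\ge2\ \text{ for }|u|\le1.\tag{3}$$

### 5.3 Nesting the staircases

We need two more functions.

- The switch $\rho(u)=S(2u-1)$ equals $0$ for $u\le0$ and $1$ for $u\ge1$, and $|\rho'|\le2$.
- The cutoff $\chi(u)=S(u+3)-S(u-3)$ equals $1$ for $|u|\le2$ and $0$ for $|u|\ge4$, and $|\chi'|\le1$.

Using fresh staircases $k_j^+$ and $k_j^-$, set $T_K=0$ and, for $j=K-1,\dots,1$,
$$T_j=\rho(A_{j+1})\,k_j^+(A_j)+\rho(-A_{j+1})\,k_j^-(-A_j)+\chi(A_j)\,T_{j+1}.$$
Then $|T_j|\le(K-j)\alpha$. Both $T_j$ and $\dot T_j$ vanish where $|A_j|\ge4$.

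**Lemma 5.4.** *Suppose that $h(x)>0$ and $\max_{j\le i\le K}|A_i|\ge4$. Suppose also that $w$ is stationary for $T_j$ and that no copy is revealing. Put $\beta_j=4(K-j)^2\alpha\le\frac14$. Then:*

(a) $\dot T_j\ge-\beta_j$;

(b) *if $|A_j|\le1$, then $\dot T_j\ge(2-\beta_j)\max(1,|A_{j+1}|)$.*

*Proof.* We use downward induction on $j$. If $|A_j|\ge4$, there is nothing to prove; this includes the case $j=K$. Otherwise $\chi(A_j)>0$, so the hypotheses also hold for $j+1$. By the product rule, $\dot T_j$ is the sum of four contributions.

- **(I) Derivatives of the two staircases.** A staircase with positive coefficient has an argument that increases at rate $|A_{j+1}|$, and it satisfies (3). So (I) $\ge0$. If $|A_j|\le1\le|A_{j+1}|$, then (I) $\ge2|A_{j+1}|$.
- **(II) Derivatives of the two switches.** This vanishes unless $|A_{j+1}|<1$ and $|A_j|<2$. In that case $j+1<K$, $\chi(A_j)=1$, and its absolute value is at most $2\alpha|A_{j+2}|$.
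- **(III) The term $\chi'(A_j)A_{j+1}T_{j+1}$.** This vanishes if $|A_j|\le2$ or $|A_{j+1}|\ge4$. Its absolute value is therefore at most $4(K-j-1)\alpha$.
- **(IV) The term $\chi(A_j)\dot T_{j+1}$.**

Note that $\beta_j-\beta_{j+1}\ge4(K-j)\alpha$.

If $|A_{j+1}|\le1$, then (b) for $j+1$ gives
$$\text{(II)}+\text{(IV)}\ge\chi(A_j)(2-\beta_{j+1}-2\alpha)\ge\chi(A_j)(2-\beta_j).$$
If $|A_{j+1}|>1$, then (II) $=0$, and (IV) $\ge-\beta_{j+1}$ by (a) for $j+1$.

In both cases, adding (I) and (III) proves (a). When $|A_j|\le1$, we have (III) $=0$ and $\chi(A_j)=1$. The first case then gives $\dot T_j\ge2-\beta_j$, and the second gives $\dot T_j\ge2|A_{j+1}|-\beta_{j+1}$. This proves (b). ∎

*Proof of Theorem 5.1.* Where $h>0$, define
$$G=S(A_1)-\tfrac12+T_1,\qquad g=h^D\,G .$$

*The circuit for $g$.* Each $A_j$ with $j\ge1$ is $D$ times a function that does not depend on $D$. To compute that function, let $H(t)$ be the Taylor series of $h$ along the trajectory of $V$. Start from the series $H^{-E-1}H'$, apply the operator $H^{-E}\frac{d}{dt}$ a further $j-1$ times, and take the constant term. Truncated series arithmetic does this in polynomial size, dividing only by $h(x)$.

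So $G$ has a smooth circuit with one extra input, $1/h$, and the wiring of this circuit does not depend on $D$. Represent each of its values as a division-free numerator over $h^d$, with $d\le2^{\mathrm{poly}}$. For $\varphi$-gates, use $\varphi(v/h^d)=\varphi(v)/h^{2d}$. Now choose $D\ge1+KE$ at least as large as the exponent at the output. Then $g$ is computed by a smooth circuit, which is defined also where $h=0$.

*Stationary points.* Let $(x,w)$ be stationary for $g$. Suppose that $x$ does not solve $a$, so that $h(x)>0$, and that no copy is revealing. Then $w$ is stationary for $T_1$. By Lemma 5.3, Lemma 5.4 applies with $j=1$. We have
$$h^{-D}\dot g=A_1\big(S(A_1)-\tfrac12\big)+A_1T_1+S'(A_1)A_2+\dot T_1,\qquad |T_1|\le\tfrac1{16}.$$

If $|A_1|\le1$, the right side is at least
$$0-\tfrac1{16}-|A_2|+\tfrac74\max(1,|A_2|)>0 .$$
If $|A_1|>1$, it is at least
$$(\tfrac12-\tfrac1{16})|A_1|-\tfrac14>0 .$$
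Hence $V\cdot\nabla_xg>0$. Since $x+V(x)\in X$, this contradicts stationarity in $x$. ∎

## 6 Computing equilibria of potential and team games

We first put Nash equilibria in the form required by Section 5. Let $\Gamma$ be a three-player normal-form game, in which player $i$ has $m_i$ actions. Introduce a variable $x_{is}\in[0,1]$ for each action $s$ of player $i$, and a variable $v_i\in[0,1]$ for each player.

Let $u_{is}(x)$ be the multilinear payoff of action $s$. Apply one positive affine map to all these polynomials so that they take values in $(0,1)$ on the whole cube. Define $a$ to have component $u_{is}(x)-v_i$ at $x_{is}$, and component $(\sum_sx_{is}-1)/m_i$ at $v_i$.

Consider a solution of $a$. If $\sum_sx_{is}>1$, then $v_i=1$, which forces every $x_{is}=0$. If $\sum_sx_{is}<1$, then $v_i=0$, which forces every $x_{is}=1$. Both are impossible, so $x$ is a mixed profile. If $x_{is}>0$ and $s'\ne s$, then $x_{is'}<1$, and hence $u_{is}\ge v_i\ge u_{is'}$. So $x$ is a Nash equilibrium of $\Gamma$. Conversely, every Nash equilibrium extends to a solution of $a$.

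### 6.1 Potential games

**Theorem 6.1.** *Given a three-player normal-form game $\Gamma$ and an instance of LocalOpt, one can construct in polynomial time a three-player identical-interest Bayesian game, with independent uniform types and at most five actions per type, such that every Nash equilibrium satisfies at least one of the following.*

1. *One of polynomially many designated lists of types plays the bits of a local optimum with probability one.*
2. *Designated coordinates of the equilibrium form an exact Nash equilibrium of $\Gamma$.*

*Proof.* Apply Theorem 5.1 to $a$ and the gap pair of Lemma 3.2. Then apply Proposition 4.3 to the resulting circuit $g$, and convert the 3-colored payoff into a Bayesian game as in Section 2.1. ∎

**Corollary 6.2.** *For extensive-form potential games, computing a $\delta$-near Nash equilibrium and computing a $\delta$-near normal-form proper equilibrium are both $\mathsf{FIXP}_a\cap\mathsf{PLS}$-complete. Hardness holds for three-player identical-interest Bayesian games.*

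*For these Bayesian games, and for potential games whose potential is a multilinear circuit, computing an exact Nash equilibrium is $\mathsf{FIXP}\cap\mathsf{PLS}$-complete, and computing a $\delta$-near one is $\mathsf{FIXP}_a\cap\mathsf{PLS}$-complete.*

*Proof.* Zhang et al. (2026, main theorem) show that computing a normal-form proper equilibrium is in $\mathsf{FIXP}_a$ for extensive-form games, and in $\mathsf{PLS}$ for extensive-form potential games. Proper equilibria are Nash equilibria, so this gives the first upper bounds. For potentials given by multilinear circuits, which include the agent forms of our Bayesian games, Nash equilibrium lies in $\mathsf{FIXP}$ and in $\mathsf{PLS}$ (Anagnostides et al., 2025).

For hardness, take a problem in $\mathsf{FIXP}_a\cap\mathsf{PLS}$. Reduce a given instance both to a pair $(\Gamma,\delta)$ and to LocalOpt, and apply Theorem 6.1. Obtain a point within $\min(\delta,\frac14)$ of an equilibrium of the new game.

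Round each designated list and test whether it is a local optimum. If one is, it solves the original instance. Otherwise, the nearby exact equilibrium does not satisfy item 1. It therefore satisfies item 2, and the designated coordinates of our point are $\delta$-near an equilibrium of $\Gamma$.

The exact case is identical, starting from an exact equilibrium. ∎

A problem in $\mathsf{FIXP}\cap\mathsf{PLS}$ comes with two solution maps, one real-valued and one discrete. Completeness for the exact problem is therefore meant under reductions that may choose between the two. Ours chooses by the rounding test above.

### 6.2 Two-team zero-sum games

**Theorem 6.3.** *Computing a $\delta$-near Nash equilibrium, or a $\delta$-near normal-form proper equilibrium, is $\mathsf{FIXP}_a$-complete for Bayesian games in which two players maximize a payoff and two players minimize it. This holds with two actions per type.*

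*Proof.* Membership again follows from Zhang et al. (2026). For hardness, fix $\Gamma$ and $\delta\le1$. Let $V$ be the field of Section 5.1, and let $Z$ be its set of zeros in $X$.

Apply Lemma 2.2 to $\mathrm{dist}(\cdot,Z)^2/(2n)$ and $\|V\|_2^2$. This gives a number $\epsilon=2^{-2^{\mathrm{poly}}}$ such that
$$\|V(\xi)\|_2\le6n\epsilon\ \Rightarrow\ \mathrm{dist}(\xi,Z)\le\delta/2.\tag{4}$$

*A gap pair.* Let the agents $\xi\in[0,1]^n$ maximize and the agents $\eta\in[-1,1]^n$ minimize. Put
$$\sigma(t)=\frac{\varphi(t+\epsilon)-\varphi(t-\epsilon)}{4\epsilon}.$$
Then $\sigma(t)\ge t_+$ and $\min(\sigma(t),\sigma(-t))\le\epsilon$. Define
$$\Lambda=2+\frac1{n\epsilon}\sum_i\eta_iV_i(\xi),\qquad \Lambda_0=2-\frac1{n\epsilon}\sum_i\big(\xi_i\,\sigma(\eta_i)+(1-\xi_i)\,\sigma(-\eta_i)\big).$$
Call $(\xi,\eta)$ revealing if $\|V(\xi)\|_1<3n\epsilon$.

- (G1) follows from $-\xi_i\le V_i\le1-\xi_i$.
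- At a stationary point of $\Lambda_0$, the optimality of $\xi$ makes the $i$th summand equal to $\min(\sigma(\eta_i),\sigma(-\eta_i))$. This gives (G2).
- At a stationary point of $\Lambda$, the optimality of $\eta$ gives $\Lambda=2-\|V(\xi)\|_1/(n\epsilon)$. This gives (G3).

The bound $B$ can be taken to be a power of two, with $1/B$ computed by repeated squaring.

*The game.* Theorem 5.1 holds for this pair, with $x$ maximizing. Its proof uses only that stationarity in $w$ is preserved by adding constants, by positive scaling and by composition with $\theta$.

In Proposition 4.3, make every $y_\gamma$ a minimizer and drop the gadgets. The conclusion of Lemma 4.2 then holds automatically, and the rest of the proof is unchanged.

Call $x$ and all the copies of $\xi$ the *candidates*. In every equilibrium, some candidate $\zeta$ has $\|V(\zeta)\|_2<\epsilon'$, where $\epsilon'=3n\epsilon$.

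*Identifying a good candidate.* For each candidate $\zeta$, add normalized gates whose agents $z$ and $z'$ take the values $c\,\epsilon'^2/2$ and $c\,(\epsilon'^2+\|V(\zeta)\|_2^2)$, for a common constant $c>0$. Add a maximizer $r\in[-1,1]$, a minimizer $y\in[-1,1]$, and the term $y(rz'-z)$. These new terms get the weights $\kappa^{s+2},\kappa^{s+3},\dots$, so all gates remain exact.

If $rz'>z$, then $y=-1$ and hence $r=-1$, a contradiction. The case $rz'<z$ is symmetric. Thus
$$r=\frac{\epsilon'^2}{2\,(\epsilon'^2+\|V(\zeta)\|_2^2)} .$$
Since $r$ is interior and $z'>0$, we get $y=0$. The new terms therefore affect no other derivative.

Take a point within $\min(\delta/2,\frac1{40})$ of an equilibrium, so that each $r$ is known up to $\frac1{20}$. Select the candidate whose $r$ appears largest. Some candidate has $r>\frac14$, so the selected one has $r>\frac3{20}$. This implies $\|V(\zeta)\|_2<2\epsilon'$. By (4), its coordinates in our point are within $\delta$ of $Z$.

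Finally, the payoff is 4-colored. The minimizers $y$ and $\eta$ take colors 1 and 4, respectively. The maximizers keep colors 2 and 3, with $r$ in color 3. Section 2.1 turns this payoff into the required Bayesian game. ∎

## 7 Conclusions and future research

We showed that the two existence arguments for equilibria of potential games fully account for their complexity, for both exact and near solutions. In particular, the bounds of Zhang et al. (2026) for normal-form proper equilibria in extensive-form potential games cannot be improved. The mechanism is general: a gap pair lets a single payoff function follow the vector field of an arbitrary game.

Three questions remain open.

1. Is the exact problem for two-team zero-sum games $\mathsf{FIXP}$-complete? Our gap pair for these games depends on the precision, so it yields only $\mathsf{FIXP}_a$-hardness.
2. Do two actions per type suffice in Theorem 6.1?
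3. Is $\mathsf{FIXP}_a\cap\mathsf{PLS}$ larger than $\mathsf{CLS}$? By Corollary 6.2, this asks exactly whether near equilibria of three-player identical-interest Bayesian games lie outside $\mathsf{PPAD}$.

## References

- I. Anagnostides, M.-F. Balcan, K. Fragkia, T. Sandholm, E. Tewolde and B. H. Zhang (2025). The complexity of equilibrium refinements in potential games. arXiv:2511.03968.
- I. Anagnostides, I. Panageas, T. Sandholm and J. Yan (2026). The computational complexity of team zero-sum games. arXiv:2606.16139.
- I. Anagnostides, I. Panageas and J. Yan (2026). The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225.
- Y. Babichenko and A. Rubinstein (2021). Settling the complexity of Nash equilibrium in congestion games. STOC.
- S. Basu, R. Pollack and M.-F. Roy (2006). *Algorithms in Real Algebraic Geometry*, 2nd edition. Springer.
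- M. Bernasconi and M. Castiglioni (2026). The complexity of min-max optimization with product constraints. Preprint.
- K. Etessami and M. Yannakakis (2010). On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing* 39(6).
- J. Fearnley, P. W. Goldberg, A. Hollender and R. Savani (2023). The complexity of gradient descent: CLS = PPAD ∩ PLS. *Journal of the ACM* 70(1).
- J. Fearnley, P. W. Goldberg, A. Hollender and R. Savani (2024). The complexity of computing KKT solutions of quadratic programs. STOC.
- A. Hollender and M. Zampetakis (2023). The computational complexity of finding stationary points in non-convex optimization. COLT.
- D. S. Johnson, C. H. Papadimitriou and M. Yannakakis (1988). How easy is local search? *Journal of Computer and System Sciences* 37(1).
- P. Koiran (1999). The real dimension problem is NP$_{\mathbb R}$-complete. *Journal of Complexity* 15(2).
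- M. W. Krentel (1990). On finding and verifying locally optimal solutions. *SIAM Journal on Computing* 19(4).
- R. B. Myerson (1978). Refinements of the Nash equilibrium concept. *International Journal of Game Theory* 7.
- A. A. Schäffer and M. Yannakakis (1991). Simple local search problems that are hard to solve. *SIAM Journal on Computing* 20(1).
- P. Solernó (1991). Effective Łojasiewicz inequalities in semialgebraic geometry. *Applicable Algebra in Engineering, Communication and Computing* 2.
- B. H. Zhang, I. Anagnostides, K. Fragkia, M.-F. Balcan and T. Sandholm (2026). The complexity of proper equilibrium in extensive-form and polytope games. arXiv:2602.10096.
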